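\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathrm{ex}}

\title{Exact Tur\'an numbers of vertex-disjoint long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tur\'an number of a family of graphs is the largest size of an $n$-vertex graph that contains no member of the family. For cycles of at least a given length, it was bounded by Erd\H{o}s and Gallai in 1959 and computed by Woodall and by Kopylov. For $m$ vertex-disjoint cycles of unrestricted lengths, it was computed by Dirac and Justesen. We determine it for $m$ vertex-disjoint cycles of lengths at least $k_1,\ldots,k_m$, for all choices of $m,k_1,\ldots,k_m$ and every $n$ above an absolute constant. Equivalently, we find the maximum size of an $n$-vertex graph excluding a 2-regular minor $F$ for all but finitely many pairs $(n,F)$. The main tool is a stability lemma, which rests on a greedy procedure for packing edges and triangles in a weighted graph.
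\end{abstract}

\section{Introduction}

For a family $\mathcal H$ of graphs, the \emph{Tur\'an number} $\ex(n,\mathcal H)$ is the largest number of edges in an $n$-vertex graph with no subgraph in $\mathcal H$. When a disjoint union is forbidden, one construction is usually optimal for very large $n$. Several others compete with it when $n$ is comparable to the order of the forbidden graph, and this makes the whole function hard to compute.

Paths are the standard example. Erd\H{o}s and Gallai \cite{EG} bounded the Tur\'an number of one path, and Faudree and Schelp \cite{FS} and Kopylov \cite{Ko} found its value. Yuan and Zhang \cite{YZ} conjectured a formula for disjoint paths that covers every $n$, and Dong, Ning, Yuan and Zhang \cite{DNYZ} completed the case of two paths. Their proof passes through a theorem on long cycles. Here we study the same problem for disjoint cycles, with any number of components.

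The case of one cycle is classical. For $n\ge1$ and $\ell\ge3$, write $n-1=q(\ell-2)+r$ with $0\le r<\ell-2$, and put
\[
w(n,\ell)=q\binom{\ell-1}{2}+\binom{r+1}{2}.
\]

\begin{theorem}[\cite{EG,Wo,Ko}]\label{thm:EG}
The maximum number of edges in an $n$-vertex graph with no cycle of length at least $\ell$ is $w(n,\ell)$. In particular, it is at most $(\ell-1)(n-1)/2$.
\end{theorem}

Throughout the paper,
\[
F=C_{k_1}\cup\dots\cup C_{k_m},\qquad k_1\ge\dots\ge k_m\ge3,\qquad k=\sum_{i=1}^m k_i,\qquad \tau=\sum_{i=1}^m\lceil k_i/2\rceil .
\]
Let $\mathcal C_F$ be the family of disjoint unions of $m$ cycles of lengths at least $k_1,\ldots,k_m$. We say that $G$ \emph{contains} $F$ if it has a subgraph in $\mathcal C_F$, and that $G$ is \emph{$F$-free} otherwise. Thus containment of $F$ always means containment as a minor.

Disjoint cycles without length restrictions were considered by Erd\H{o}s and P\'osa \cite{EP} in 1962. The answer for every $n$ is due to Dirac and Justesen.

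\begin{theorem}[\cite{Ju}]\label{thm:DJ}
If $F=mC_3$ and $n\ge3m$, then
\[
\ex(n,\mathcal C_F)=\max\left\{\binom{3m-1}{2}+n-3m+1,\ (2m-1)(n-m)\right\}.
\]
\end{theorem}

Later work on longer cycles has concerned the ratio $\ex(n,\mathcal C_F)/n$. Harvey and Wood \cite{HW} bounded it for at least six cycles of equal length. Cs\'oka, Lo, Norin, Wu and Yepremyan then proved the following bound, which we use.

\begin{theorem}[\cite{CLNWY}]\label{thm:CL}
For every $F$ and $n$, we have $\ex(n,\mathcal C_F)\le\left(\frac{k+m}{2}-1\right)n\le\frac23kn$.
\end{theorem}

Kapadia, Norin and Qian \cite{KNQ} found the limit of the ratio for each fixed $F$. Hendrey, Norin and Wood \cite{HNW} found its supremum up to a factor $1+o(1)$, for all planar minors.

To state our result we need two functions.

\begin{definition}
Put
\[
a(n,F)=\binom{k-1}{2}+w(n-k+2,k_m),\qquad h(n,F)=(\tau-1)\left(n-\frac\tau2\right)+b(n,F),
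\]
where $b(n,F)=0$ if some $k_i$ is odd, $b(n,F)=\lfloor(n-\tau+1)/2\rfloor$ if $F=mC_4$, and $b(n,F)=1$ otherwise. For $1\le j\le m$, let $F_j=C_{k_1}\cup\dots\cup C_{k_j}$.
\end{definition}

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ such that, for every $F$ and every $n\ge\max\{k,n_0\}$,
\[
\ex(n,\mathcal C_F)=\max\{a(n,F_1),\,a(n,F_2),\,\ldots,\,a(n,F_m),\,h(n,F)\}.
\]
\end{theorem}

For $n<k$ the Tur\'an number is $\binom n2$. As $n_0$ does not depend on $F$, the theorem gives $\ex(n,\mathcal C_F)$ for \emph{every} $n$ once $k\ge n_0$, and it leaves only finitely many pairs $(n,F)$ undecided. Our $n_0$ comes from the regularity lemma and is very large. We expect the formula to hold for the remaining pairs too, as it does in Theorems~\ref{thm:EG} and~\ref{thm:DJ}, but we do not prove this.

\medskip
\noindent{\bf Remark.} The lower bound comes from two constructions.

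For $a(n,F_j)$, take a clique of order $k_1+\dots+k_j-1$ and attach at one of its vertices an extremal graph of Theorem~\ref{thm:EG} with $\ell=k_j$. All cycles of length at least $k_j$ lie in the clique, which is too small to contain $F_j$.

For $h(n,F)$, join $K_{\tau-1}$ to $n-\tau+1$ vertices that span a matching of size $b(n,F)$. A cycle with $x$ vertices in the clique and $y$ matching edges has $y\le x$ and length at most $2x+y$. So a cycle of length at least $k_i$ has $x\ge\lceil k_i/2\rceil$, and $F$ would need $\tau$ clique vertices.

\medskip
\noindent{\bf Our approach.} We first treat 2-connected graphs with $k$ large. We show that a potential counterexample contains an almost complete copy of the dense part of one of the two constructions. Either substructure forces the exact bound. To find it, we remove fractional edges and triangles from a reduced graph, always at a vertex of minimum degree. We track two parameters, one for each construction, and a single inequality (Lemma~\ref{lem:step}) controls both. The terms $a(n,F_j)$ then arise from the block structure. Bounded $k$ needs a separate short argument.

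\medskip
\noindent{\bf Organisation.} Section~\ref{sec:tools} states three tools, and Section~\ref{sec:ext} proves the first two. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. The third tool, the stability lemma, is proved in Section~\ref{sec:stab}.

\section{Three tools on disjoint cycles}\label{sec:tools}

All graphs are finite and simple, and $G$ has $n$ vertices. We write $e(X)$ for the number of edges inside a vertex set $X$, and $e(X,Y)$ for the number between $X$ and $Y$. A \emph{part} of $F$ is a union of some of its components. ``Large $k$'' means that $k$ exceeds an absolute constant, and the constants in $O(\cdot)$ are absolute. Note that $k/2\le\tau\le2k/3$. Put
\[
c(n,F)=\binom{k-1}{2}+n-k+1 .
\]
The following facts are immediate from the definitions:
\begin{align}
&1\le w(n+1,\ell)-w(n,\ell)\le\ell-2, \label{eq:w}\\
&h(n,F)\ge(k/2-1)(n-k/4)&&\text{if } n\ge k-1,\label{eq:h}\\
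&h(n,F)\ge c(n,F)+kn/300&&\text{if $k$ is large and } n\ge1.26k-1,\label{eq:cross}\\
&h(q,F')+(\tau-1)(n-q)\le h(n,F)&&\text{if $F'$ is a part of $F$ and }\tau\le q\le n.\label{eq:mono}
\end{align}
By \eqref{eq:w}, $c(n,F)\le a(n,F)$. Fix $\theta=10^{-5}$ and $\xi=10^{-11}$.

\begin{definition}
A \emph{near-clique} is a set of at least $(1-\xi)k$ vertices that spans at most $\xi k^2$ non-edges. A \emph{near-hub} is a pair of disjoint vertex sets $S,T$ with $|S|\ge\tau-\xi k$ and at most $\xi k^2$ non-edges between $S$ and $T$, such that one of the following holds:
\begin{itemize}
\item[(I)] $|T|\ge k$;
\item[(II)] $|S|+|T|\ge1.05k$, and $S$ spans at most $\xi k^2$ non-edges.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:clique}
Let $k$ be large, and let $G$ be a 2-connected $F$-free graph with $n\ge k-1$ that has a near-clique. Then $e(G)\le\max\{c(n,F),h(n,F)\}$.

Suppose also that $n\le1.26k$, and that $G-v$ is $F^*$-free for some vertex $v$ and some 2-regular graph $F^*$ of order at most $k-3$. Then $e(G)\le c(n,F)-7(1.28k-n)$.
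\end{lemma}

\begin{lemma}\label{lem:hub}
Let $k$ be large, and let $G$ be a 2-connected $F$-free graph that has a near-hub. Then $e(G)\le h(n,F)$.
\end{lemma}

\begin{lemma}\label{lem:stab}
There is an absolute constant $\eta>0$ such that, for large $k$, an $F$-free graph $G$ has a near-clique or a near-hub in each of the following cases.
\begin{itemize}
\item[(a)] $G$ is 2-connected, $k-1\le n\le100k$, and $e(G)\ge\max\{c(n,F),h(n,F)\}-\eta k^2$.
\item[(b)] $G$ is 7-connected, $n\ge100k$, and every edge lies in at least $\tau-1$ triangles.
\end{itemize}
\end{lemma}

\section{The two extremal cases}\label{sec:ext}

We complete partial embeddings by the switching argument of Sauer and Spencer \cite{SS}.

\begin{lemma}\label{lem:switch}
Let $k$ be large and let $H$ have maximum degree at most two. Suppose $V(H)$ is partitioned into a set $P$ with $|P|\le k/100$ and one or two classes of size at least $k/5$. Let $\varphi:V(H)\to V(G)$ be an injection that maps the edges of $H[P]$ to edges. Put $I(v)=\{\varphi(v)\}$ for $v\in P$, and $I(v)=\varphi(U)$ for $v$ in a class $U$. Suppose that, for every edge $uv$ of $H$ with $u\notin P$, each vertex of $I(v)$ has at most $k/100$ non-neighbours in $I(u)$. Then $H$ is a subgraph of $G$.
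\end{lemma}

\begin{proof}
Permute the images within the classes so that as few edges as possible are mapped to non-edges. Suppose such an edge remains, and let $u$ be an end of it in a class $U$. Choose $u'\in U$ at distance at least three from $u$ and with no neighbour in $P$, such that $\varphi(u')$ is adjacent to the images of the neighbours of $u$, and $\varphi(u)$ to the images of the neighbours of $u'$. These conditions exclude at most $5+(2+2+4)k/100<k/5$ vertices. Exchanging the images of $u$ and $u'$ gives a contradiction.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:clique}.}
Take a near-clique of size $\lceil(1-\xi)k\rceil$ and delete its vertices that have more than $\theta k$ non-neighbours in it. This leaves a set $Q$ with $(1-\theta)k\le|Q|\le k$. Let $Q^+\supseteq Q$ be the set of vertices with at least $0.51k$ neighbours in $Q$. Let $M$ be the set of other vertices with at least $k/1000$ neighbours in $Q$. Put
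\[
W=Q^+\cup M,\quad R=V(G)\setminus W,\quad g=k-|W|,\quad \mu=|M|,\quad \rho=|R|=n-k+g .
\]
Then $g+\mu\le\theta k$.

\begin{claim}\label{cl:clique}
\begin{itemize}
\item[(i)] If $W'$ is $W$ or $W$ minus one vertex, then $G[W']$ contains every 2-regular graph of order at most $\min\{k,|W'|\}$. Hence $g\ge1$, $G[R]$ contains no part of $F$ of order at least $g$, and for $x\in W$ the graph $G[R\cup\{x\}]$ contains none of order at least $g+1$.
\item[(ii)] $G[R\cup Q^+]$ does not have $g$ disjoint cycles with exactly two vertices in $Q^+$ each.
\item[(iii)] Suppose a path has both ends in $W$, exactly $i$ of them in $M$, and its interior consists of at least $g$ vertices of $R$. Then $k_1\le g+i+2$.
\end{itemize}
\end{claim}

\begin{proof}
A 2-regular graph of order at least $(1-2\theta)k$ has $k/12$ vertices at pairwise distance at least six. Call the balls of radius two around them \emph{sites}. A vertex of $W\setminus Q$ can be placed at the centre of a site, with the rest of the site embedded in $Q$. Likewise, a triangle $xzy$ with $x,y\in Q^+$ can be placed on the centre and its two neighbours, with $z$ at the centre. If that site is a 4-cycle, we use that $x$ and $y$ have $0.02k$ common neighbours in $Q$. Up to $2\theta k$ sites can be filled disjointly in these ways.

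For (i), lengthen a cycle so that the order is exactly $\min\{k,|W'|\}$. Choose this many vertices of $W'$, including all of $Q\cap W'$. Place those outside $Q$ on sites, and embed the rest in $Q$ by Lemma~\ref{lem:switch}.

If (ii) fails, contract each of the $g$ cycles to a triangle with one vertex in $R$. Place these triangles and the unused vertices of $W\setminus Q$ on sites of $F$. Since $|W|+g=k$, Lemma~\ref{lem:switch} completes a copy of $F$.

If (iii) fails, contract the interior to $g$ vertices and extend each end in $M$ by a vertex of $Q$. We get a path with ends in $Q^+$ and fewer than $k_1$ vertices. With one or two more vertices of $Q$, it becomes either a $k_1$-cycle or a path with ends in $Q$ and fewer than $k_1$ vertices. Place it on $C_{k_1}$ and finish as before.
\end{proof}

Let $N$ be the number of non-edges in $Q^+$, and put $E=e(R)+e(R,Q^+)-N$.

\begin{claim}\label{cl:E}
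$E\le(1+\mu/2)\rho+(g-1)(3.5\rho+0.003k)$.
\end{claim}

\begin{proof}
We may assume that $R\ne\emptyset$.

\smallskip\noindent{\bf Case 1.} $g=1$ and $k_1=3$.

By (i) and (ii), every cycle of $G[R\cup Q^+]$ has at least three vertices in $Q^+$. So $G[R]$ is a forest, and each vertex of $Q^+$ has at most one neighbour in each tree. Moreover, the neighbours in $Q^+$ of a tree are pairwise non-adjacent, and two trees share at most one of them. A tree with $p$ vertices and $d$ neighbours in $Q^+$ therefore contributes at most $p-1+d-\binom d2\le p$ to $E$.

\smallskip\noindent{\bf Case 2.} $g=1$ and $k_1\ge4$.

By (iii), each component of $G[R]$ has at most one neighbour in $Q^+$. By 2-connectivity it has two neighbours in $W$, so (iii) also gives $k_1\le\mu+3$. By (i) and Theorem~\ref{thm:EG}, a component with $p$ vertices contributes at most $(k_1-1)p/2\le(1+\mu/2)p$.

\smallskip\noindent{\bf Case 3.} $g\ge2$.

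We first show that $e(R)\le(3g-3+\mu)\rho/2$. Otherwise $G[R]$ has a cycle of length at least $3g-2+\mu\ge\max\{2g,\,g+\mu+2\}$. Two disjoint paths from this cycle to $W$, together with the longer arc, show by (iii) that $k_1\le g+\mu+2$. So $G[R]$ contains $C_{k_1}$, and (i) gives $k_1<g$. Then some $F_j$ has order between $g$ and $2g-2$. By Theorem~\ref{thm:CL}, $G[R]$ contains $F_j$, contrary to (i).

Next take a maximal family of disjoint cycles of the form $xzy$ or $xzyz'$, with $x,y\in Q^+$ and $z,z'\in R$. By (ii) it has at most $g-1$ members. Each meets at most $2\rho+0.003k$ edges between $R$ and $Q^+$. After their deletion, the neighbourhoods in $Q^+$ of the vertices of $R$ are independent sets, and any two share at most one vertex. As $d\le1+\binom d2$, at most $\rho+N$ edges remain between $R$ and $Q^+$. The claim follows.
\end{proof}

At most $\mu(0.511k+\rho)$ edges meet $M$, and
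\[
\binom{|Q^+|}{2}\le\binom{k-1}{2}-0.999k(g+\mu-1).
\]
With Claim~\ref{cl:E}, this gives
\begin{equation}\label{eq:clique}
e(G)\le c(n,F)-(g-1)(0.995k-3.5\rho)-\mu(0.488k-1.5\rho).
\end{equation}
If $n\le1.26k$, then $\rho\le0.261k$, and so $e(G)\le c(n,F)$. If $n>1.26k$, then $e(G)\le c(n,F)+3.5\theta kn\le h(n,F)$ by \eqref{eq:cross}.

Under the additional assumptions, Claim~\ref{cl:clique}(i) gives $g\ge3$. Then \eqref{eq:clique} yields $e(G)\le c(n,F)-1.98k+7(n-k)$, which implies the second bound. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma~\ref{lem:hub}.}
Put $J=\lceil\theta k\rceil$. Reduce $S$ to size $\lceil\tau-\xi k\rceil$; in type (II), move the surplus vertices to $T$. Delete the vertices that lie in more than $\theta k$ of the non-edges allowed by the definition. There are at most $4\xi k/\theta$ of them. Then discard further vertices so that $|S|=\tau-J$. Now $|T|\ge\tau+0.04k$ in type (I), and $|T|\ge k-\tau+0.04k$ in type (II).

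Call a vertex outside $S$ \emph{good} if it has at most $k/100$ non-neighbours in $S$, and \emph{bad} otherwise. All vertices of $T$ are good. A \emph{link} is a three-vertex path in $G-S$ with good ends.

\begin{claim}\label{cl:hub}
$G$ has none of the following:
\begin{itemize}
\item[(i)] $J$ disjoint links;
\item[(ii)] $J-1$ disjoint links and, disjoint from them, a matching of $b(n,F)+1$ edges with good ends, where $F\ne mC_4$;
\item[(iii)] a set $Z$ of bad vertices with $e(Z)>10J|Z|$.
\end{itemize}
\end{claim}

\begin{proof}
In type (I), lengthen every odd cycle of $F$ by one. In type (II), lengthen $J$ triangles by one if $F$ has that many. Label each cycle alternately with $\mathsf S$ and $\mathsf T$, using two consecutive labels $\mathsf S$ on an odd cycle. There are $\tau$ labels $\mathsf S$ and at least $k/10$ disjoint paths labelled $\mathsf{TST}$.

We shall embed a few whole cycles or paths, each path having good ends labelled $\mathsf T$. The set $T$ has more than $0.03k$ spare vertices. So Lemma~\ref{lem:switch} completes the embedding, provided that the remaining labels $\mathsf S$ do not outnumber the unused vertices of $S$. In other words, we must save $J$ labels $\mathsf S$.

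A link placed on a path $\mathsf{TST}$ saves one, which proves (i).

For (ii), we relabel one cycle. If some $k_i$ is odd, label $C_{k_i}$ with one edge $\mathsf{TT}$ and alternately elsewhere. Otherwise $k_1\ge6$, and we label $C_{k_1}$ with two disjoint edges $\mathsf{TT}$. This saves one label $\mathsf S$. Place the matching on the edges $\mathsf{TT}$, and the links as before.

For (iii), suppose first that $k_1\le10J$. Some $F_j$ has order between $2J$ and $12J$. By Theorem~\ref{thm:CL} it is contained in $G[Z]$, and this saves $J$ labels. Now let $k_1>10J$. The graph $G[Z]$ has a cycle of length more than $20J$. By 2-connectivity, there is a path with at least $10J$ interior vertices, all bad, whose ends are not bad. Extend each end that lies in $S$ by a vertex of $T$, and contract edges between bad vertices until $2J+5$ vertices remain. Place this path on an alternating segment of $C_{k_1}$ that starts and ends with $\mathsf T$. It covers $J+2$ labels $\mathsf S$ and uses at most two vertices of $S$.
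\end{proof}

Let $X$ be the set of vertices outside $S$ with at least $4J$ good neighbours. Links centred at vertices of $X$ can be chosen greedily, so $j=J-|X|\ge1$ by (i). Let $Y$ and $Z$ be the sets of good and bad vertices outside $X$, and put $s=|S\cup X|=\tau-j$. By (iii), at most $(s-k/100+4J+10J)|Z|\le s|Z|$ edges meet $Z$. Hence
\[
e(G)\le\binom s2+s(n-s)+e(Y)\le(\tau-1)\left(n-\frac\tau2\right)-(j-1)(n-\tau+1)+e(Y).
\]
By (i), $G[Y]$ does not have $j$ disjoint three-vertex paths. Its maximum degree is less than $4J$, so $e(Y)\le12J(j-1)+|Y|/2$. If $j\ge2$, this is at most $(j-1)(n-\tau+1)$, since $n-\tau\ge k/3$. If $j=1$, the edges of $G[Y]$ form a matching. Then $e(Y)\le b(n,F)$, trivially if $F=mC_4$ and by (ii) otherwise. In both cases $e(G)\le h(n,F)$. \hfill$\square$

\section{Proof of Theorem \ref{thm:main} (assuming Lemma \ref{lem:stab})}\label{sec:main}

We begin with 2-connected graphs.

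\begin{theorem}\label{thm:2conn}
Let $k$ be large, and let $G$ be a 2-connected $F$-free graph with $n\ge k-1$ and $e(G)>h(n,F)$. Then $n\le1.26k$ and $e(G)\le c(n,F)$.

If moreover $G-v$ is $F^*$-free for some vertex $v$ and some 2-regular graph $F^*$ of order at most $k-3$, then $e(G)\le c(n,F)-7(1.28k-n)$.
\end{theorem}

\begin{proof}
By \eqref{eq:cross}, the first assertion amounts to $e(G)\le\max\{c(n,F),h(n,F)\}$. Take a counterexample with $n$ minimum. By Lemmas~\ref{lem:clique} and~\ref{lem:hub}, it has no near-clique and no near-hub. So $n>100k$ by Lemma~\ref{lem:stab}(a).

By minimality and \eqref{eq:mono}, an edge whose contraction preserves 2-connectivity lies in at least $\tau-1$ triangles. Every vertex $v$ is incident with such an edge, since it has a neighbour that is not a cut vertex of $G-v$. So all degrees are at least $\tau$. If $G$ is 7-connected, every edge is of this kind, and Lemma~\ref{lem:stab}(b) gives a contradiction.

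Thus a separation $(X,Y)$ of minimum order has $|X\cap Y|\le6$. Assume $|X|\le|Y|$, and note that $|X|>\tau$. Contracting one component of $G-X$ to a vertex and deleting the others gives a smaller 2-connected $F$-free graph on $|X|+1$ vertices. The same holds for $Y$, so $e(Y)\le h(|Y|+1,F)$.

Write $h(x,F)=\lambda x-\tau^2/2+O(k)$, where $\lambda\in\{\tau-1,\tau-\frac12\}$. Then
\[
e(X)\ge h(n,F)-h(|Y|+1,F)\ge\lambda|X|-O(k).
\]
As $e(X)\le\binom{|X|}2$, we get $|X|\ge k-O(1)$. Also $e(X)>h(|X|+1,F)$. So if $|X|\ge k$, then minimality gives $e(X)\le c(|X|+1,F)$, which forces $|X|\le k+O(1)$. Hence $X$ has $k+O(1)$ vertices and spans $O(k)$ non-edges. It is a near-clique, a contradiction.

If the second assertion fails, then $e(G)\ge c(n,F)-O(k)$ and Lemma~\ref{lem:stab}(a) applies. Lemma~\ref{lem:hub} excludes a near-hub, and Lemma~\ref{lem:clique} excludes a near-clique.
\end{proof}

The next proposition deals with bounded $k$.

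\begin{proposition}\label{prop:fixed}
For each fixed $F$ with $m\ge2$, and all sufficiently large $n$, every $F$-free graph $G$ has at most $h(n,F)$ edges.
\end{proposition}

\begin{proof}
Suppose that $e(G)>h(n,F)$. Note that $\tau\ge\max\{4,k_m\}$.

\smallskip\noindent{\bf Case 1.} Some set $S$ of $\tau-1$ vertices has $2k$ common neighbours.

Call a vertex of $G-S$ \emph{rich} if it has more than $(\tau-1)/2$ neighbours in $S$. We can realise each $C_{k_i}$ by alternating between $\lceil k_i/2\rceil$ vertices of $S$ and common neighbours of $S$. So no cycle of length at least $k_i$ has fewer than $\lceil k_i/2\rceil$ vertices in $S$ and at most $k$ rich vertices.

Suppose $G-S$ has a path with rich ends and at least three vertices. A shortest one has at most three rich vertices. Its ends have a common neighbour in $S$, and also distinct neighbours in $S$. So it extends to a cycle of length at least $k_m$ with $\lceil k_m/2\rceil-1$ vertices in $S$, which we have just excluded. Thus two rich vertices in one component of $G-S$ are joined by a bridge of $G-S$, and these bridges form a matching. Every cycle of $G-S$ has at most one rich vertex, and so has length less than $k_m$.

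Delete the bridges between rich vertices. By Theorem~\ref{thm:EG}, a component of $G-S$ with $p$ vertices now meets at most
\[
(\tau-1)+(p-1)\frac{\tau-1}{2}+(p-1)\frac{k_m-1}{2}\le(\tau-1)p
\]
edges of $G$. It meets fewer than $(\tau-1)p$ unless one of its vertices is complete to $S$. So more than $b(n,F)$ of the deleted bridges have both ends complete to $S$. This is impossible for $F=mC_4$. Otherwise, one such edge saves a vertex of $S$ on an odd $C_{k_i}$, and two of them save one on an even $C_{k_i}$ with $k_i\ge6$. This is a contradiction.

\smallskip\noindent{\bf Case 2.} No $\tau-1$ vertices have $2k$ common neighbours.

Let $\delta=1/(100k)$, and let $\varepsilon>0$ be sufficiently small in terms of $k$. As $F$ is planar, the tree-width of $G$ is bounded in terms of $F$ \cite{RS}. So there is a set $S$, of size bounded in terms of $F$ and $\varepsilon$, such that each component of $G-S$ has at most $\varepsilon n$ vertices.

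Put $\sigma=e(G-S)/n$, and $\lambda(A)=e(A,V(G)\setminus S)/n$ for $A\subseteq S$. Then $\sigma+\lambda(S)\ge\tau-1-\varepsilon$. Only boundedly many vertices have $\tau-1$ or more neighbours in $S$. Hence $\lambda(S)\le\tau-2+\varepsilon$ and $\sigma\ge1-2\varepsilon$.

We look for disjoint sets $A_1,\ldots,A_m\subseteq S$ with
\[
\lambda(A_i)\ge d_i:=\lceil k_i/2\rceil-\tfrac12+\delta-\sigma .
\]
Take $A_i=\emptyset$ if $d_i\le0$. Fill the other sets, say $p$ of them, one after another, using the vertices of $S$ in decreasing order of $\lambda$. Suppose this fails, and let $z\le p-1$ be the total excess $\lambda(A_i)-d_i$ over the completed sets. Then $\lambda(S)<z+\sum_{d_i>0}d_i$, and so
\[
2(m-p)+(p-1)\sigma<1+\varepsilon-p(\tfrac12-\delta)+z .
\]
This forces $p=2$, $z>1-3\delta$ and $|z-\sigma|<3\delta$. Every vertex $x$ of the only completed set $A_i$ has $1-3\delta<\lambda(\{x\})\le1$. So $\lambda(A_i)$ is within $0.03$ of an integer. But $\lambda(A_i)=d_i+z$ is within $4\delta$ of $\lceil k_i/2\rceil-\frac12$, a contradiction. Hence the sets exist.

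Assign the components of $G-S$ independently and uniformly to classes $R_1,\ldots,R_m$. By Theorem~\ref{thm:CL}, $e(G)\le kn$ and each component meets at most $2k\varepsilon n$ edges. By Chebyshev's inequality, there is an outcome in which every $G[R_i\cup A_i]$ has $n/m$ vertices and $(\sigma+\lambda(A_i))n/m$ edges, up to errors of at most $\varepsilon^{1/3}n$. Since $\sigma+\lambda(A_i)\ge(k_i-1)/2+\delta$, this graph has a cycle of length at least $k_i$ by Theorem~\ref{thm:EG}. So $G$ contains $F$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
By Theorem~\ref{thm:EG} and Proposition~\ref{prop:fixed}, it remains to prove the upper bound for large $k$ and all $n\ge k$. Let $f$ be the maximum in the theorem, and suppose that $G$ is $F$-free with $e(G)>f$. After adding bridges, we may assume that $G$ is connected.

Put $\ell_0=\max\{k_1,\lceil0.79k\rceil\}$. We have $w(n,k_1)=a(n,F_1)$, and by \eqref{eq:h} also $\max\{c(n,F),h(n,F)\}\ge0.4kn-O(n)$. So $w(n,\ell_0)\le f$. It follows that some block $D$, of order $q$, has $e(D)>w(q,\ell_0)$. Otherwise, replacing every block by an extremal graph for $\ell_0$ would contradict Theorem~\ref{thm:EG}. Thus $D$ contains $C_{k_1}$, and $q\ge0.79k>\tau$.

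Let $F''$ be a part of $F$ of largest order $y\ge0$ that is contained in $G-D$. Let $F'$ consist of the other components of $F$, and put $k'=k-y$. Then $D$ is $F'$-free.

We claim that $y\le0.41k$. If not, lengthen a cycle of $F'$ to get a graph $\tilde F$ of order $\lfloor0.59k\rfloor$, with parameter $\tilde\tau<0.394k$. By Theorem~\ref{thm:2conn}, $e(D)\le\max\{c(q,\tilde F),h(q,\tilde F)\}$. The first term is the size of a clique of order less than $0.59k$ with pendant edges. The second is at most the size of the join of $K_{\tilde\tau}$ with $q-\tilde\tau$ isolated vertices. Neither graph has a cycle of length at least $\ell_0$, which contradicts $e(D)>w(q,\ell_0)$.

So $k'$ is large. Let $\ell$ be the shortest cycle length in $F'$. Each vertex outside $D$ has at most one neighbour in $D$, and therefore
\begin{equation}\label{eq:block}
e(G)\le e(D)+e(G-D)+n-q.
\end{equation}

\smallskip\noindent{\bf Case 1.} $\ell\le y+2$.

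Here $y\ge3$. If $\ell\le y$, apply Theorem~\ref{thm:CL} to the $(F''\cup C_\ell)$-free graph $G-D$. If $\ell>y$, then $G-D$ is $C_\ell$-free, and we apply Theorem~\ref{thm:EG}. Either way, \eqref{eq:block} gives
\[
e(G)\le e(D)+s(n-q),\qquad\text{where } s=7y/6+1/2\le\tau-1.
\]
By \eqref{eq:mono}, $e(D)>h(q,F')$. So Theorem~\ref{thm:2conn} gives $e(D)\le c(q,F')$ if $q\ge k'-1$. For smaller $q$ we use $e(D)\le\binom q2$. As $1\le s\le q$, we obtain
\[
e(G)\le\binom{k'-1}{2}+s(n-k'+1).
\]
For $n\le1.26k$, the right-hand side is at most $\binom{k-1}2$, because
\[
\left(\frac76+\frac1{2y}\right)(0.26k+y+1)+\frac{y+3}{2}\le k .
\]
Indeed, the left-hand side is convex in $y$, and it is less than $0.99k$ at $y=3$ and at $y=0.41k$. For larger $n$, combine the bound at $\lfloor1.26k\rfloor$ with \eqref{eq:cross}, \eqref{eq:mono} and $s\le\tau-1$ to get $e(G)\le h(n,F)$. Both bounds contradict $e(G)>f$.

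\smallskip\noindent{\bf Case 2.} $\ell\ge y+3$.

Now $G-D$ is $C_\ell$-free, and $F'=F_j$ for some $j$ with $k_j=\ell$. Since $D$ contains $C_{k_1}$, we have $j\ge2$, and so $\ell\le k'/2$. By \eqref{eq:block},
\begin{equation}\label{eq:case2}
e(G)\le e(D)+e(G-D)+n-q\le e(D)+\tfrac{\ell+1}{2}(n-q).
\end{equation}
As in Case 1, $e(D)>h(q,F')$, and so $e(D)\le c(q,F')$ if $q\ge k'-1$. If all other blocks are $C_\ell$-free, then \eqref{eq:w} gives
\[
e(G)\le e(D)+w(n-q+1,\ell)\le a(n,F_j),
\]
a contradiction.

So another block has a cycle of length at least $\ell$. This cycle meets $D$ in a single vertex $v$. Hence $D-v$ does not contain the graph obtained from $F$ by deleting $C_\ell$, which has order $k-\ell\le k'-3$. We now use the bound $e(G)\le e(D)+w(n-q,\ell)+n-q$.

If $q\ge k'-1$, then Theorem~\ref{thm:2conn} gives $q\le1.26k'$ and
\[
e(G)\le a(n,F_j)-7(1.28k'-q)+n-q.
\]
So $n+q>8.96k'-5q\ge2.66k'$.

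If $q\le k'-2$, then the bound $\binom q2+w(n-q,\ell)+n-q$ increases with $q$, and we may replace $q$ by $k'-2$. The bound then equals $a(n,F_j)+n-2k'+4$, so again $n+q>2.66k'$.

In both cases,
\[
e(G)\le\frac{k'^2}{2}+\frac{k'}{4}(n-q)+O(n)=\frac{k'}{2}\left(n-\frac{k'}4\right)-\frac{k'}4(n+q-2.5k')+O(n),
\]
and $n+q-2.5k'\ge0.06n$. By \eqref{eq:h}, $e(G)<h(n,F)$, a contradiction. \hfill$\square$

\section{Proof of Lemma \ref{lem:stab}}\label{sec:stab}

We use fractional packings in a reduced graph. Fractional packings of minors in weighted graphs appear in \cite{HNW}, and the embedding of long cycles along connected matchings goes back to {\L}uczak \cite{Lu}. Choose absolute constants
\[
0<\varepsilon\ll d\ll\eta\ll\eta'\ll\zeta\ll\kappa\ll\delta\ll\xi,
\]
and let $k$ be large in terms of them.

\begin{definition}
Let $\Gamma$ be a graph with vertex weights $p_v$; vertices of weight zero are ignored. Put $\omega=\sum_vp_v$ and $e(\Gamma)=\sum_{uv\in E(\Gamma)}p_up_v$, and
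\[
\alpha=\sqrt{2e(\Gamma)},\qquad \beta=\sqrt{\omega^2-\alpha^2},\qquad \gamma=\omega-\beta,\qquad r=\omega-\alpha .
\]
Let $D_v$ be the total weight of the non-neighbours of $v$, including $v$ itself.

An \emph{$\ell$-tile} is an edge with load $\lceil\ell/2\rceil$ on each end or, for odd $\ell$, a triangle with loads $\lfloor\ell/2\rfloor,\lfloor\ell/2\rfloor,1$. A \emph{packing} of a vector $x=(x_1,\ldots,x_m)\ge0$ consists, for each $i$, of a non-negative combination of $k_i$-tiles with total coefficient $x_i$, such that the total load on each vertex is at most its weight. The \emph{capacity} of $\Gamma$ is the largest $z$ such that $(z,\ldots,z)$ has a packing. We write $k(x)=\sum_i x_ik_i$ and $\tau(x)=\sum_i x_i\lceil k_i/2\rceil$.
\end{definition}

Thus $\alpha$ is the order of a clique with $e(\Gamma)$ edges, and $\gamma$ is the order of a clique that gives $e(\Gamma)$ edges when it is joined to all other vertices. We have $\gamma\le\alpha\le\omega$ and
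\begin{equation}\label{eq:id}
\alpha^2=\gamma(2\omega-\gamma),\qquad \beta^2=r(2\alpha+r)=\sum_vp_vD_v .
\end{equation}
Deleting an isolated vertex preserves $\alpha$ and does not decrease $\gamma$. Suppose that $s$ times the loads of a tile are subtracted from the weights. We denote by $\dot\alpha$ and $\dot\gamma$ the rates at which $\alpha$ and $\gamma$ \emph{decrease} at $s=0$.

\begin{lemma}\label{lem:step}
Let $\Gamma$ be non-empty with no isolated vertex. Let $\ell\ge3$, $t=\lfloor\ell/2\rfloor$ and $\Delta\ge0$. Then one of the following holds.
\begin{itemize}
\item[(i)] Some $\ell$-tile has $\dot\alpha\le\lceil\ell/2\rceil\omega/\alpha$ and $\dot\gamma\le\lceil\ell/2\rceil(1-\gamma/\beta)$.
\item[(ii)] Some $\ell$-tile has $\dot\alpha=\ell-(\Sigma-\ell r)/\alpha$ and $\dot\gamma=\lceil\ell/2\rceil-(\Sigma-t\beta)/\beta$, where
\[
\Sigma\ge\min\{t(\beta+\Delta),\ \ell\beta^2/\omega\}.
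\]
\item[(iii)] $\Delta>0$, and the vertices with $D_v<2\Delta$ have total weight at least $\gamma-\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For a tile with loads $\lambda_v$, put $\lambda=\sum\lambda_v$ and $\Sigma=\sum\lambda_vD_v$. Differentiating gives $\dot\alpha=(\lambda\omega-\Sigma)/\alpha$ and $\dot\gamma=\lambda-\Sigma/\beta$.

Let $v_1$ maximise $D_v$, and let $v_2$ maximise it among the neighbours of $v_1$. Write $D_1,D_2$ for the two values. If $\ell$ is odd and $v_1,v_2$ have no common neighbour, then $D_1+D_2\ge\omega$, and the edge $v_1v_2$ satisfies (i).

If $\ell$ is even, take the tile $v_1v_2$ and put $z=D_2$. In the remaining case, let $v_3$ maximise $D_v$ among the common neighbours of $v_1$ and $v_2$. Take the tile $v_1v_2v_3$ with load $1$ on $v_3$, and put $z=D_{v_3}$. In both cases $\lambda=\ell$ and $\Sigma=tu+\ell z$, where $u=D_1+D_2-2z\ge0$. Split the vertices into the non-neighbours of $v_1$, the other non-neighbours of $v_2$, and the rest. Then \eqref{eq:id} gives
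\[
\beta^2\le\omega z+D_1(D_1-z)+D_2(D_2-z)\le\omega z+D_1u\le\Sigma\max\{\omega/\ell,\ D_1/t\}.
\]
If (ii) fails, then $D_1+D_2\le\Sigma/t<\beta+\Delta$ and $\beta^2\le\Sigma D_1/t<(\beta+\Delta)D_1$. So $D_1>\beta-\Delta$ and $D_2<2\Delta$. The neighbours of $v_1$ have total weight $\omega-D_1>\gamma-\Delta$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:pack}
If $\alpha>k(x)$ and $\gamma>\tau(x)$, then $x$ has a packing.
\end{lemma}

\begin{proof}
Choose $c>1$ with $\alpha\ge ck(x)$ and $\gamma\ge c\tau(x)$. A \emph{state} consists of a packing of some $y\le x$, together with residual weights that are at most the weights it leaves unused. Consider the states whose residual weights satisfy
\[
\alpha\ge ck(x-y),\qquad \gamma\ge c\tau(x-y).
\]
They form a non-empty compact set. Take one with $\omega$ minimum; its residual graph has no isolated vertex.

Suppose $y\ne x$. Among the $k_i$ with $y_i<x_i$, choose $\ell$ with $\lceil\ell/2\rceil/\ell$ maximum. Take the tile given by Lemma~\ref{lem:step} with $\Delta=0$.

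If the first inequality is tight, then $\gamma\ge\alpha/2$. By \eqref{eq:id}, $\omega\le5\alpha/4$, and so $\beta\ge3r$. Also $\beta^2\ge r\omega$ and $3t\ge\ell$. Hence $\dot\alpha\le\ell$ in both (i) and (ii).

If the second inequality is tight, then $\gamma/\omega\le\gamma/\alpha\le\lceil\ell/2\rceil/\ell$, and so $\ell\beta/\omega\ge t$. Hence $\dot\gamma\le\lceil\ell/2\rceil$ in both (i) and (ii).

As $c>1$, adding a small multiple of the tile to the packing preserves both inequalities. This lowers $\omega$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:wstab}
Suppose that $\Gamma$ has capacity less than $1+\eta'$, and that $\omega\le100k$, $\alpha\ge k-\eta'k$ and $\gamma\ge\tau-\eta'k$. Then the weights can be lowered so that one of the following holds.
\begin{itemize}
\item[(C)] $\omega\ge(1-\delta)k$ and $\beta^2\le200\delta k^2$.
\item[(H)] $\omega\ge1.07k$, and the vertices with $D_v<2\delta k$ have total weight at least $\tau-2\delta k$.
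\end{itemize}
\end{lemma}

\begin{proof}
Consider the states with $y\le(1,\ldots,1)$ and $k(y)\le\zeta k$ whose residual weights satisfy
\begin{equation}\label{eq:state}
\alpha\ge k-\eta'k-(1-\kappa)k(y),\qquad \gamma\ge\tau-\eta'k-(1-\kappa)\tau(y).
\end{equation}
Take one with $\omega$ minimum. If $k(y)=\zeta k$, then $\tau(y)\ge\zeta k/2$. Since $\eta'\ll\kappa\zeta$, Lemma~\ref{lem:pack} then packs $(1+\eta',\ldots,1+\eta')-y$ in the residual weights, contrary to the bound on the capacity. So $k(y)<\zeta k$.

The residual graph has no isolated vertex, $\alpha\ge(1-2\zeta)k$ and $\gamma\ge\tau-2\zeta k$. Suppose that it satisfies neither (C) nor (H). Then $r>\delta k$ by \eqref{eq:id}. Among the $k_i$ with $y_i<1$, choose $\ell$ with $\lceil\ell/2\rceil/\ell$ maximum; this ratio is at least $\tau/k-\zeta$. Apply Lemma~\ref{lem:step} with $\Delta=0$ if $\omega<1.07k$, and with $\Delta=\delta k$ otherwise. As (H) fails, we obtain a tile as in (i) or (ii).

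Suppose that the first inequality in \eqref{eq:state} is tight. Then $\alpha\le k$, and \eqref{eq:id} gives $\omega\le5\alpha/4+O(\zeta)k$. In (i) we therefore have $\dot\alpha\le0.85\ell$. For (ii), note that $\beta^2/\omega\ge1.5r$ and $\beta\ge3r-O(\zeta)k$, and that $\beta\ge5r$ if $\omega<1.07k$. So $\Sigma-\ell r\ge\ell\delta k/4$ for either value of $\Delta$. In both cases $\dot\alpha<(1-\kappa)\ell$.

Suppose that the second inequality is tight. Then $\gamma\le\tau\le2k/3$, and \eqref{eq:id} gives $\omega\ge(13/12-O(\zeta))k>1.07k$. Hence $\Delta=\delta k$, $\beta\ge0.4k$ and $\beta/\omega\ge t/\ell+0.03$. In (ii) this gives $\Sigma-t\beta\ge t\delta k$, and in (i) we have $\gamma/\beta\ge1/300$. In both cases $\dot\gamma<(1-\kappa)\lceil\ell/2\rceil$.

So a small multiple of the tile can be added to the packing, contrary to the minimality of $\omega$.
\end{proof}

We now pass to graphs. Let $G'$ be a subgraph of $G$ of order $n'$, where $k/2\le n'\le100k$. Apply the degree form of the regularity lemma \cite[Theorem 1.10]{KS} to $G'$. It gives an exceptional set of at most $\varepsilon n'$ vertices and a bounded number of clusters of equal size $N\le\varepsilon n'$. After at most $(d+\varepsilon)n'$ edges are deleted at each vertex, the clusters are independent, and each pair of clusters is empty or $\varepsilon$-regular with density at least $d$. The \emph{reduced graph} $\Gamma$ has the clusters as vertices, each of weight $N$, and the non-empty pairs as edges.

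\begin{lemma}\label{lem:embed}
Let $G$ be $F$-free. If $G$ is 2-connected, then any set of at most two components of $\Gamma$ has total capacity less than $1+\eta$. If $G$ is 7-connected, the same holds for three components.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_1,\ldots,\Gamma_p$ have positive capacities with sum at least $1+\eta$. Let $W_i$ be the set of vertices in clusters of $\Gamma_i$ that have at least $dN/2$ neighbours in some cluster of $\Gamma_i$. It misses at most $\varepsilon N$ vertices of each cluster of $\Gamma_i$.

We first order the components so that consecutive sets $W_i$ are joined by two paths, with all these paths disjoint and their interiors outside $\bigcup W_i$. For $p=2$, use Menger's theorem. For $p=3$, there are seven disjoint paths from $W_1$ to $W_2\cup W_3$, and we may assume that four of them end in $W_2$. There are also three disjoint paths from $W_3$ to $W_1\cup W_2$. Exchanging $W_1$ and $W_2$ if necessary, two of them end in $W_2$. In the union of these six paths, the sets of initial vertices that can be linked disjointly to $W_2$ are the independent sets of a matroid \cite{Pe}. So the two initial vertices in $W_3$ can be linked to $W_2$ together with two of those in $W_1$, as required.

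Scale the packings of the components so that together they pack $(1,\ldots,1)$. Their loads are then at most $(1-\eta/2)N$. Call $C_{k_i}$ \emph{short} if $k_i\le20/\eta$, and \emph{long} otherwise. For each short length $\ell$, round up the total coefficient of each $\ell$-tile. Each unit of a tile gives a closed walk in $\Gamma$ of length $\ell$ or $\ell+1$, and we get enough walks for the short cycles.

For the long cycles, replace each triangle tile by the edge tile on its two heavier vertices. This multiplies the loads by at most $1+\eta/8$. After rounding up, we have integer loads $z_e$ on the edges of $\Gamma$, whose sum is at least the sum of $\lceil k_i/2\rceil$ over the long cycles. List the edges component by component, repeating $e$ consecutively $z_e$ times. Cut off consecutive intervals of lengths $\lceil k_i/2\rceil$. For each interval, form a closed route that traverses each listed edge forth and back. The route moves between different edges of a component along walks of bounded length, and between consecutive components along the two paths chosen above. At most one interval needs a given pair of paths, and only boundedly many intervals involve more than one edge. So, in total, each cluster is visited at most $(1-\eta/4)N$ times.

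It remains to replace the visits by distinct vertices of $\bigcup W_i$, which we do greedily. For each end of a connecting path, reserve $d\eta N/100$ of its neighbours in the cluster where the route continues. When starting a closed walk, likewise reserve neighbours of its first vertex in its last cluster, and release them when the walk is closed. At every moment, each cluster has at least $\eta N/8$ available vertices. Since $\varepsilon\ll d\eta$, regularity lets us choose each new vertex with at least $d\eta N/20$ available neighbours in the next cluster. Just before a reserved set, we choose it with a neighbour in that set instead. We obtain disjoint cycles of lengths at least $k_1,\ldots,k_m$, a contradiction.
\end{proof}

\noindent{\bf Proof of Lemma \ref{lem:stab}(a).}
Take $G'=G$ and put $\phi=\max\{k^2/2,\ \tau(n-\tau/2)\}$. At least $\phi-2\eta k^2$ edges of $G$ lie between adjacent clusters, and so $e(\Gamma)\ge\phi-2\eta k^2$.

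By Lemma~\ref{lem:pack}, a component of capacity $z$ has $\alpha\le zk$ or $\gamma\le z\tau$. In either case its edge weight is at most $z\tau$ times its total weight. Let $\Gamma_1$ be a component of largest capacity $x$, with parameters $\omega_1,\alpha_1,\gamma_1$. Let $y$ be the second largest capacity, or $0$ if $\Gamma$ is connected. Then
\[
e(\Gamma)\le e(\Gamma_1)+y\tau(n-\omega_1).
\]
By Lemma~\ref{lem:embed}, $x+y<1+\eta$. At the cost of an error $O(\eta)k^2$, we may calculate as if $x\le1-y$ and $y\le1/2$.

If $\alpha_1\le(1-y)k$, the bound on $e(\Gamma)$ is at most $\alpha_1^2/2+y\tau(n-\alpha_1)$, which is convex in $\alpha_1$. If $\gamma_1\le(1-y)\tau$, write it as $\gamma_1(\omega_1-\gamma_1/2)+y\tau(n-\omega_1)$, which is linear in $\omega_1\in[0,n]$. So it is at most the largest of
\begin{align*}
y\tau n&\le\phi-(k^2-\tau^2)/4,\\
(1-y)^2k^2/2+y\tau\bigl(n-(1-y)k\bigr)&\le\phi-yk^2/4,\\
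(1-y)\tau\bigl(n-(1-y)\tau/2\bigr)&\le\phi-y\tau(n-\tau).
\end{align*}
Hence $e(\Gamma)\le\phi-yk^2/5+O(\eta)k^2$.

This has two consequences. First, $G$ has only $O(\eta)k^2$ non-edges between adjacent clusters. Second, $y=O(\eta)$, and so $e(\Gamma_1)\ge\phi-O(\eta)k^2$. Therefore $\alpha_1\ge k-\eta'k$ and
\[
\gamma_1\ge n-\sqrt{n^2-2e(\Gamma_1)}\ge\tau-\eta'k .
\]
Apply Lemma~\ref{lem:wstab} to $\Gamma_1$. From each cluster, choose as many vertices as its lowered weight, rounded down. In case (C) the chosen vertices form a near-clique. In case (H) they form a near-hub of type (II), with $S$ taken from the clusters that have $D_v<2\delta k$. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{lem:stab}(b).}
By Theorem~\ref{thm:CL}, at least half of the vertices of $G$ have degree at most $3k$. Take a union of closed neighbourhoods of such vertices that has between $20k$ and $24k$ vertices, and let $G'$ be the subgraph it induces. Every edge of $G$ lies in at least $\tau-1$ triangles, so $G'$ has minimum degree at least $\tau$. Thus each vertex in a cluster has at least $\tau-\eta k$ neighbours in the adjacent clusters.

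If a component of $\Gamma$ has a maximum matching with $\nu$ edges, then its capacity is at least $\nu N/\tau$. This matching covers all neighbours of some cluster, so $2\nu N\ge\tau-\eta k$. Every component therefore has capacity at least $0.49$. By Lemma~\ref{lem:embed}, $\Gamma$ has at most two components. One of them has weight at least $9k$, and its maximum matching satisfies $\nu N<(1+\eta)\tau$.

Let $T$ be the union of the clusters of this component that the matching does not cover. Then $|T|\ge7k$, and these clusters are pairwise non-adjacent. There is no augmenting path of length three, so every matching edge has an end with at most one uncovered neighbour. Let $S$ be the union of the opposite ends. Then
\[
|S|<(1+\eta)\tau,\qquad e(S,T)\ge|T|(\tau-\eta k)-\nu N^2\ge|T|(\tau-2\eta k).
\]
So $|S|\ge\tau-2\eta k$, and there are $O(\eta)k^2$ non-edges between $S$ and $T$. Hence $(S,T)$ is a near-hub of type (I). \hfill$\square$

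\end{document}
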